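\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\operatorname{ex}}

\title{The Tur\'an number of $F_{3,3}$ by counting around a largest clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keevash and Mubayi, and independently Goldwasser and Hansen, determined the Tur\'an number of the $3$-graph $F_{3,3}$ for every $n$. We give a self-contained proof of about a page. The induction step is one direct count of the missing triples around a largest clique. The same count also identifies the extremal $3$-graph.
\end{abstract}

\section{Introduction}

Let $F=F_{3,3}$ be the $3$-graph on $\{a,b,c,x,y,z\}$ whose edges are $abc$ and the nine triples with one vertex in $abc$ and two in $xyz$. Equivalently, \emph{its edges are the triples that meet $abc$ in an odd number of vertices}. The Tur\'an number $\ex(n,F)$ is the largest number of edges in an $n$-vertex $3$-graph containing no copy of $F$.

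Split $n$ vertices into two parts as equally as possible, and let $B(n)$ consist of all triples meeting both parts. Its numbers of edges and non-edges are, respectively,
\[
b(n)=\frac{n-2}{2}\left\lfloor\frac{n^2}{4}\right\rfloor,
\qquad
t(n)=\binom n3-b(n)=\binom{\lfloor n/2\rfloor}{3}+\binom{\lceil n/2\rceil}{3}.
\]

\begin{theorem}\label{main}
For every $n\ge1$ with $n\ne5$ we have $\ex(n,F_{3,3})=b(n)$. Also, $\ex(5,F_{3,3})=10$.
\end{theorem}

\paragraph{Previous work.}
Mubayi and R\"odl \cite{MR} proved the asymptotic version, using the link multigraph method of de Caen and F\"uredi \cite{dCF}. Theorem~\ref{main} is due to Keevash and Mubayi \cite{KM} and, independently, to Goldwasser and Hansen \cite{GH}, who also showed that $B(n)$ is the only extremal $3$-graph for $n\ge6$. Recently Fang \cite{Fang} extended both statements, for $n\ge8$, to a larger forbidden $3$-graph $F_{4,3}^-$, with a considerably longer proof. The comparison below is with \cite{KM} and \cite{Fang}; for the contents of \cite{GH} we rely on the account in \cite{Fang}.

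The proof in \cite{KM} deletes a clique on four vertices and applies induction. Its main work arises when this clique extends to one on five vertices. The induction hypothesis and a multigraph bound are then applied to each of the five $4$-subsets of the larger clique. The resulting inequalities are combined in a weighted double count, which produces a $6$-set with too many edges. Because of the exception at $n=5$, the argument has to be repeated for $n=9$ with a further structural observation. The same five-fold sum is used in \cite{Fang}.

\paragraph{What is new.}
We show that this whole stage can be dispensed with. We delete four vertices \emph{of a largest clique $K$}, and apply the multigraph bound only \emph{outside $K$}. If $|K|=5$, each outside vertex forms at least three non-edges with pairs in $K$, where only about two are needed. So the case of a $5$-clique is settled by the same direct count as the other case, and its surplus pays for the exception at $n=5$. The induction hypothesis and the multigraph bound are each used once. There is no averaging over subcliques, no search for a dense $6$-set, no split by parity, and no separate argument for $n=9$. The only base cases are the trivial ones, $n\le5$.

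We retain from \cite{KM} the induction in steps of four and two elementary facts, both proved below in a few lines. Lemma~\ref{five} is their observation on six vertices. Lemma~\ref{pairs} is the complementary form of their multigraph bound; see also Bondy and Tuza \cite{BT}. No outside result is used.

\section{Proof of Theorem \ref{main}}

Let $G$ be an $F$-free $3$-graph. A \emph{hole} is a triple of vertices that is not an edge, and a \emph{clique} is a set of vertices containing no hole.

\begin{lemma}\label{five}
If $K$ is a $5$-clique and $v\notin K$, then $K\cup\{v\}$ contains at least three holes.
\end{lemma}

\begin{proof}
Otherwise its holes are among two distinct triples $P,Q\subset K\cup\{v\}$, both containing $v$. Pick $p\in P\setminus Q$ and $q\in Q\setminus P$. Both $P$ and $Q$ meet $vpq$ in exactly two vertices. So all triples in $K\cup\{v\}$ meeting $vpq$ in an odd number of vertices are edges, and they form a copy of $F$.
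\end{proof}

\begin{lemma}\label{pairs}
If $S$ is a $4$-clique and $X$ is a set of $r$ vertices outside $S$, then at least $r(r-2)/2$ holes have one vertex in $S$ and two in $X$.
\end{lemma}

\begin{proof}
This is trivial for $r\le2$, so let $r\ge3$. Write $w(xy)$ for the number of holes $sxy$ with $s\in S$, and choose a pair $xy$ in $X$ minimising $w$. Then $w(xz)+w(yz)\ge2$ for every other $z\in X$. Indeed, otherwise $w(xy)=0$ by minimality, so at most one hole has one vertex in $S$ and two in $xyz$; three vertices of $S$ lying in no such hole then span a copy of $F$ with $xyz$. Deleting $x,y$ and using induction gives at least $2(r-2)+(r-2)(r-4)/2=r(r-2)/2$ holes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In any red--blue colouring of the vertices of $F$, two of $x,y,z$ have the same colour, say red. Either they form a red edge with one of $a,b,c$, or $abc$ is blue. Hence $B(n)$ is $F$-free. So is the complete $3$-graph $K_5^3$, which has only five vertices.

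It remains to show that \emph{every $F$-free $G\not\cong K_5^3$ on $n$ vertices has at least $t(n)$ holes}. We use induction. The claim is trivial for $n\le5$, as $t(n)=0$ for $n\le4$ and $t(5)=1$. Let $n=m+4$ with $m\ge2$. Since $\binom{j+2}{3}-\binom j3=j^2$, we have
\begin{equation}\label{rec}
t(n)=t(m)+\lfloor m/2\rfloor^2+\lceil m/2\rceil^2=t(m)+\lceil m^2/2\rceil .
\end{equation}
The number of holes is an integer, so it suffices to bound it below by $t(m)+m^2/2$.

If every $4$-set contains a hole, then $G$ has at most $\frac34\binom n3=\frac{n-2}{2}\cdot\frac{n^2-n}{4}<b(n)$ edges, and we are done. Otherwise let $K$ be a largest clique; by Lemma~\ref{five}, $|K|$ is $4$ or $5$. Fix a $4$-set $S\subseteq K$ and count three kinds of holes.
\begin{itemize}
\item[(a)] \emph{Holes disjoint from $S$.} By induction there are at least $t(m)-\varepsilon$, where $\varepsilon=1$ if $G-S\cong K_5^3$ and $\varepsilon=0$ otherwise. Note that $\varepsilon=1$ forces $m=|K|=5$.
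\item[(b)] \emph{Holes with one vertex in $S$ and two outside $K$.} Apply Lemma~\ref{pairs} with $X=V(G)\setminus K$.
\item[(c)] \emph{Holes with two vertices in $K$ and one outside.} Each vertex outside $K$ lies in at least one if $|K|=4$, by maximality, and in at least three if $|K|=5$, by Lemma~\ref{five}.
\end{itemize}
Every pair in $K$ meets $S$, so no hole is counted twice. The total is at least
\begin{align}
t(m)+\frac{m(m-2)}2+m&=t(m)+\frac{m^2}2 &&\text{if }|K|=4,\label{k4}\\
t(m)-\varepsilon+\frac{(m-1)(m-3)}2+3(m-1)&=t(m)+\frac{m^2}2+\Bigl(m-\frac32-\varepsilon\Bigr) &&\text{if }|K|=5.\label{k5}
\end{align}
The last bracket is positive, since $m\ge2$, and $\varepsilon=0$ unless $m=5$.
\end{proof}

\section{The extremal 3-graph}

The proof of Theorem~\ref{main} is complete. As a supplement, we show that the same count gives the uniqueness theorem of \cite{GH}, which was left open in \cite{KM}. Recovering the bipartition from property $(*)$ below, by sorting vertices into types, is also the approach of Fang \cite{Fang}.

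\begin{theorem}
For $n\ge6$, every $F$-free $3$-graph $G$ with $n$ vertices and $b(n)$ edges is isomorphic to $B(n)$.
\end{theorem}

\begin{proof}
As above, $G$ has a $4$-clique. The bracket in \eqref{k5} is $1/2$ for $m=2$ and at least $3/2$ for $m\ge3$. It therefore exceeds $\lceil m^2/2\rceil-m^2/2$, so by \eqref{rec} there is no $5$-clique. Thus \eqref{k4} applies to every $4$-clique. One additional hole of kind (c) would give more than $t(n)$ holes, so
\begin{equation}
\text{every $5$-set containing a $4$-clique contains exactly one hole.}\tag{$*$}
\end{equation}
Given a $4$-clique $S=abcd$, define the \emph{type} of $x\notin S$ to be the unique pair in $S$ forming a hole with $x$.

\smallskip
(i) \emph{Two types cannot share exactly one vertex.} Suppose that $x$ has type $ab$ and $y$ has type $ac$. The set $xyacd$ contains the clique $xacd$ and the hole $yac$, so $xyc$ and $xyd$ are edges by $(*)$. Symmetrically, $xyb$ is an edge. Then $xybcd$ is a $5$-clique, a contradiction.

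\smallskip
(ii) \emph{If distinct vertices $x,y$ have type $ab$, then $xya$ and $xyb$ are holes.} The sets $xacd$ and $xbcd$ are cliques. By $(*)$, exactly one of $xya,xyc,xyd$ is a hole, and so is exactly one of $xyb,xyc,xyd$. If $xyc$ were a hole, the only holes in $S\cup\{x,y\}$ would be $xab$, $yab$ and $xyc$. Each meets $abd$ in an even number of vertices, so $G$ would contain $F$. Hence $xyc$ is an edge, and likewise so is $xyd$. This proves (ii).

\smallskip
(iii) \emph{If distinct vertices $x,y,z$ have type $ab$, then $xyz$ is a hole.} By (ii), both $y$ and $z$ have type $xb$ with respect to the clique $xbcd$. Now apply (ii) to that clique.

\smallskip
By (i), we may label $S$ so that every type is $ab$ or $cd$. Let $A$ consist of $a$, $b$ and the vertices of type $ab$, and let $C$ consist of $c$, $d$ and the vertices of type $cd$. By the definition of type, (ii) and (iii), neither $A$ nor $C$ contains an edge. So $G$ has at most $|A||C|(n-2)/2\le b(n)$ edges, and equality forces $G\cong B(n)$.
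\end{proof}

\begin{thebibliography}{9}

\bibitem{BT} J. A. Bondy and Zs. Tuza, A weighted generalization of Tur\'an's theorem, \emph{J. Graph Theory} 25 (1997), 267--275.

\bibitem{dCF} D. de Caen and Z. F\"uredi, The maximum size of 3-uniform hypergraphs not containing a Fano plane, \emph{J. Combin. Theory Ser. B} 78 (2000), 274--276.

\bibitem{Fang} C. Fang, On the exact Tur\'an number of $F^-_{4,3}$, arXiv:2609.29903 (2026).

\bibitem{GH} J. Goldwasser and R. Hansen, The exact Tur\'an number of $F(3,3)$ and all extremal configurations, \emph{SIAM J. Discrete Math.} 27 (2013), 910--917.

\bibitem{KM} P. Keevash and D. Mubayi, The Tur\'an number of $F_{3,3}$, \emph{Combin. Probab. Comput.} 21 (2012), 451--456; arXiv:1102.2141.

\bibitem{MR} D. Mubayi and V. R\"odl, On the Tur\'an number of triple systems, \emph{J. Combin. Theory Ser. A} 100 (2002), 136--152.

\end{thebibliography}

\end{document}
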